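\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\na}{\nabla}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bM}{\overline M}
\newcommand{\one}{\mathbf 1}

\title{On $\mathcal H^1$ convergence for contractive PDMP\\ without a Poincar\'e assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monmarch\'e proved that a Piecewise Deterministic Markov Process whose flow and jumps satisfy a balance condition converges exponentially fast in $\mathcal H^1(\mu)$, provided its invariant law $\mu$ satisfies a Poincar\'e inequality. We replace this assumption on $\mu$ by conditions on the coefficients. The constants do not depend on the dimension, and the jump rate need be neither monotone nor close to a constant. The proof rests on a necessary and sufficient condition for the iterates of the embedded chain to contract gradients. Two examples show that the balance condition alone is not enough.
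\end{abstract}

\section{Introduction}

This paper deals with the long-time behaviour of Piecewise Deterministic Markov Processes (PDMP) whose jump rate depends on the position. Contraction properties of the flow and of the jumps are most often exploited through couplings, which give convergence in Wasserstein or bounded-Lipschitz distances \cite{BLMZ,CMP,CK}. Functional inequalities give convergence in norms of $L^2$ type, but they require information on the invariant law. This is harmless for sampling algorithms \cite{ADNR,MW}, where that law is prescribed. In most other models it is unknown. Our purpose is to remove this requirement from the $\mathcal H^1$ convergence theorem of Monmarch\'e \cite{Mon}.

Let $\Omega\subset\R^d$ be open and connected, and let $\A$ be the space of bounded $\C^1$ functions on $\Omega$ with bounded gradient. We consider the process $(X_t)_{t\geq0}$ with generator
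\[Lf=b^*\na f+\lambda\,(Qf-f)\]
and semi-group $(P_t)_{t\geq 0}$, where $u^*v$ is the scalar product. Throughout the paper:
\begin{itemize}
\item the vector field $b$ and the rate $\lambda>0$ are $\C^1$, and the flow $\varphi_t(x)$ of $b$ stays in $\Omega$ for all $t\geq0$;
\item the Markov kernel $Q$ maps $\A$ into $\A$;
\item the process does not explode, and $\mu$ is an invariant law with $\mu(\lambda)<\infty$.
\end{itemize}
We write $J_b=[\partial_ib_k]_{i,k}$ and $\rho(x)=\max_{|u|=1}u^*J_b(x)u$. For a Markov kernel or a probability measure $H$, let $\Var_Hf=Hf^2-(Hf)^2$. Given $f\in\A$, the quantities of interest are
\[V_t=\Var_\mu(P_tf),\qquad W_t=\mu|\na P_tf|^2 .\]

Theorem 2 of \cite{Mon}, stated there for smooth data, is the following. Suppose that $|\na Qf|^2\leq M\,Q|\na f|^2$ for a function $M$, and that for some $\beta,\eta_0>0$ the balance condition
\begin{equation}\label{balance}
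2u^*J_bu+\frac{(u^*\na\lambda)^2}{\beta\lambda}+\lambda(M-1)|u|^2\leq-\eta_0|u|^2,\qquad u\in\R^d,
\end{equation}
holds $\mu$-almost everywhere. Suppose also that
\begin{equation}\label{poincare}
\Var_\mu f\leq c\,\mu|\na f|^2 .
\end{equation}
Then $W_t+\beta V_t\leq e^{-\eta_0t/(1+\beta c)}(W_0+\beta V_0)$.

Condition \eqref{balance} can be read on the generator, whereas \eqref{poincare} cannot. In \cite{Mon}, following \cite{CMP,MT}, the Poincar\'e inequality is established when the chain of post-jump positions contracts gradients in a single step. For non-constant rates this is carried out in dimension one, with $\lambda$ non-decreasing. The one-step contraction does not follow from \eqref{balance}: moving the starting point changes the law of the jump time, and this effect can be arbitrarily large (see Section \ref{secTCP}). We show that it is nevertheless absorbed after many steps, under the following assumptions.

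\begin{description}
\item[(A1) Balance.] There are $\eta\in(0,1)$, $\kappa,\lambda_*,\bM>0$ and a Borel function $M:\Omega\to[0,\bM]$ such that $|\na Qf|^2\leq M\,Q|\na f|^2$ for all $f\in\A$ and
\[2\rho+\lambda(M-1)\leq-\eta\lambda,\qquad |\na\lambda|\leq\kappa\lambda,\qquad\lambda\geq\lambda_* .\]
\item[(A2) Spread of one step.] There are $B>0$ and $c_Q\geq0$ such that $|b|\leq B\lambda$ and $\Var_Qf\leq c_Q\,Q|\na f|^2$ for all $f\in\A$.
\item[(A3) Uniformity.] Either (a) $\bM<1$, or (b) $\lambda$ is bounded by some $\lambda^*$ and there are constants $\ell,\eta'>0$ such that $2\rho+\ell(M-1)\leq-\eta'\ell$ on $\Omega$.
\end{description}

Assumption (A1) implies \eqref{balance} with $\beta=2\kappa^2/\eta$ and $\eta_0=\eta\lambda_*/2$. Conversely, when $\lambda$, $1/\lambda$ and $J_b$ are bounded, it follows from \eqref{balance} holding everywhere. Deterministic jumps satisfy the second part of (A2) with $c_Q=0$. Case (b) of (A3) asks that the balance also holds for one constant rate, which is true if $\lambda$ is bounded and $\sup\rho<0$.

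\begin{thm}\label{main}
Assume (A1), (A2) and (A3). There is $c>0$, depending only on the constants in these assumptions, such that for all $f\in\A$
\begin{equation}\label{wpoincare}
\Var_\mu f\leq\frac{c}{\lambda_*}\,\mu\left(\lambda|\na f|^2\right)
\end{equation}
and, with $\beta=2\kappa^2/\eta$, for all $t\geq0$,
\begin{equation}\label{decay}
W_t+\beta V_t\leq\exp\left(-\frac{\eta\lambda_*\,t}{2(1+\beta c)}\right)(W_0+\beta V_0).
\end{equation}
In particular, if $\lambda$ is bounded then $\mu$ satisfies the Poincar\'e inequality \eqref{poincare}.
\end{thm}

There is no smallness condition on $\kappa$, $B$ or $c_Q$, and no regularizing effect of the jumps is used. For bounded coefficients and deterministic jumps, the hypothesis \eqref{poincare} can simply be deleted from the theorem of \cite{Mon} when $M$ is constant:

\begin{cor}\label{cordet}
Suppose that $b$, $J_b$, $\lambda$ and $1/\lambda$ are bounded, and that $Qf=f\circ\psi$, where $\psi:\Omega\to\Omega$ is $\C^1$ and $|J_\psi|^2\leq M$ for a constant $M>0$. If \eqref{balance} holds on $\Omega$, then $\mu$ satisfies a Poincar\'e inequality and $W_t+V_t$ decays exponentially fast.
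\end{cor}

Theorem \ref{main} comes from a statement on the embedded chain, for which we obtain the exact condition. Let $K(x,\cdot)$ be the law of the position just before the first jump when $X_0=x$, and let $P=KQ$. We call a Markov kernel $R$ \emph{contracting} if it maps $\A$ into $\A$ and, for some $\gamma<1$, $|\na Rf|^2\leq\gamma^2R|\na f|^2$ for all $f\in\A$.

\begin{thm}\label{chain}
Under (A1) and (A2), the following are equivalent.
\begin{itemize}
\item[(i)] There are $m\geq1$, $\varepsilon\in(0,1]$ and a contracting kernel $R$ such that $P^m\geq\varepsilon R$.
\item[(ii)] There are $C>0$ and $\tau<1$ such that $|\na P^nf|^2\leq C^2\tau^{2n}P^n|\na f|^2$ for all $n\geq0$ and $f\in\A$.
\end{itemize}
They hold under (A3), and Theorem \ref{main} remains true with (i) in place of (A3).
\end{thm}

Estimate (ii) is the dual form of a $\mathcal W_2$ contraction \cite{Kuwada}. Condition (i) only asks for one contracting way of choosing the jump times, however unlikely it is. One may hope that the balance condition is sufficient by itself. It is not:

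\begin{prop}\label{counter}
There is a process that satisfies all the assumptions of Theorem \ref{main} except the inequality on $\Var_Q$ in (A2), and another one, with deterministic jumps, that satisfies all of them except (A3), such that
\begin{equation}\label{nodecay}
\sup_{f\in\A}\frac{V_t}{W_0+V_0}=1\qquad\text{for all }t>0.
\end{equation}
Both have smooth bounded $b$ and $\lambda$, satisfy \eqref{balance}, and have a unique invariant law, all of whose moments are finite.
\end{prop}

Poincar\'e inequalities for non-explicit invariant laws have been obtained for elliptic diffusions and their Euler schemes at high diffusivity \cite{MonW2,LMM}. The closest work we know is that of Y.~Lu \cite{Lu}, who treats Langevin diffusions at any temperature by comparing them with a contracting reference diffusion. The transfer there relies on Harnack-type bounds on the ratio of transition densities, which are not available when the laws $P^n(x,\cdot)$ are mutually singular. For a class of jump processes, \cite{HP} gives Poincar\'e-type inequalities involving the carr\'e du champ rather than the gradient. Combining a gradient bound of Doeblin--Fortet type with a positive probability of getting close is an idea of Hairer and Mattingly \cite{HM}, and it yields a contraction of Lipschitz norms. Our contribution is to carry an $L^2$ error term through such an argument, and then to remove the uniform norm by truncation.

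The method has limits. The constant $c$ can be computed from the proof but is very large. The storage model and the TCP with a random reduction factor, for which the method of \cite{Mon} gives no Poincar\'e inequality on the half-line, do not satisfy (A2) there and are not covered.

Section \ref{secdecay} shows that \eqref{wpoincare} implies \eqref{decay}. Section \ref{secfunc} contains a general result on Markov kernels and its application to the embedded chain, which completes the proofs of Theorems \ref{main} and \ref{chain} and of Corollary \ref{cordet}. Examples, including those of Proposition \ref{counter}, are in Section \ref{secex}.

\section{Exponential decay}\label{secdecay}

Only (A1) is assumed in this section. We set
\[\beta=\frac{2\kappa^2}{\eta},\qquad\Psi(f)=|\na f|^2+\beta f^2,\qquad\Lambda_t=\int_0^t\lambda(\varphi_s(x))\,ds,\]
and we denote by $D_t$ the differential of $x\mapsto\varphi_t(x)$. The computation in the next lemma is that of \cite{Mon}, where the possibility of a position-dependent dissipation is also pointed out. We organize it according to the number of jumps, so that no regularity of $P_t$ has to be assumed.

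\begin{lem}\label{lemlocal}
For $f\in\A$ and $t\geq0$, $P_tf\in\A$ and
\begin{equation}\label{local}
\Psi(P_tf)+\frac\eta2\int_0^tP_s\left(\lambda|\na P_{t-s}f|^2\right)ds\leq P_t\Psi(f).
\end{equation}
\end{lem}

\begin{proof}
Let $n_t$ be the number of jumps up to time $t$. For a finite set $I\subset\mathbb N$, let $u_I(t,x)=\E_x[f(X_t);\,n_t\in I]$ and $I-n=\{i-n:\ i\in I,\ i\geq n\}$. We prove by induction on $\max I$, starting from $u_\emptyset=0$, that $u_I$ and $\na u_I$ are bounded and continuous in $(t,x)$, and that
\begin{equation}\label{induc}
\Psi(u_I)(t,x)+\frac\eta2\,\E_x\int_0^t\lambda(X_s)|\na u_{I-n_s}(t-s,X_s)|^2ds\leq\E_x[\Psi(f)(X_t);\,n_t\in I].
\end{equation}
Put $v=u_{I-1}$. Conditioning on the first jump gives
\[u_I(t,x)=\one_{0\in I}\,e^{-\Lambda_t}f(\varphi_t)+\int_0^t\lambda(\varphi_s)e^{-\Lambda_s}Qv(t-s,\varphi_s)\,ds .\]
Since $Q$ preserves $\A$, the map $x\mapsto Q(x,\cdot)$ is weakly continuous. Together with the bound $|\na Qg|^2\leq\bM Q|\na g|^2$, applied to $g=v(t,\cdot)-v(t',\cdot)$, this shows that $Qv$ and $\na Qv$ are jointly continuous. Hence so are $u_I$ and $\na u_I$.

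Fix $(t,x)$ and let $y(s)=u_I(t-s,\varphi_s)$ and $p(s)=\na u_I(t-s,\varphi_s)$. Below, all functions are evaluated at $(t-s,\varphi_s)$. The last formula gives $y'=\lambda(y-Qv)$. Differentiate the integral form of this equation in $x$. As $\na_xy=D_s^*p$, $(D_s^*)'=D_s^*J_b$ and $D_s$ is invertible, we obtain
\[p'=-J_bp+\lambda(p-\na Qv)+(y-Qv)\na\lambda .\]
We have the three inequalities
\begin{align*}
2p^*\na Qv&\leq M|p|^2+Q|\na v|^2,\\
2|y-Qv|\,|p^*\na\lambda|&\leq\beta\lambda(y-Qv)^2+\tfrac\eta2\lambda|p|^2,\\
2y(y-Qv)&\geq y^2-Q(v^2)+(y-Qv)^2 .
\end{align*}
With $-2\rho\geq\lambda(M-1+\eta)$, they yield
\[(|p|^2+\beta y^2)'\geq\lambda(|p|^2+\beta y^2)-\lambda Q\Psi(v)+\tfrac\eta2\lambda|p|^2 .\]
Multiplying by $e^{-\Lambda_s}$ and integrating over $[0,t]$,
\[\Psi(u_I)(t,x)+\frac\eta2\int_0^t\lambda e^{-\Lambda_s}|p|^2ds\leq\one_{0\in I}\,e^{-\Lambda_t}\Psi(f)(\varphi_t)+\int_0^t\lambda e^{-\Lambda_s}Q\Psi(v)\,ds .\]
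Insert \eqref{induc} for $I-1$ in the last term. By the Markov property at the first jump, the result is \eqref{induc} for $I$. In particular $\na u_I$ is bounded.

The function $x\mapsto\mathbb P_x(n_t\geq n)$ is continuous, by the case $f=1$, and it decreases to $0$ as $n\to\infty$. By Dini's theorem the convergence is locally uniform. Applying \eqref{induc} to $I=\{n,\dots,n'\}$, we see that $u_{\{0,\dots,n\}}(t,\cdot)$ converges to $P_tf$ in $\C^1_{\rm loc}$. Fatou's lemma in \eqref{induc} gives \eqref{local}.
\end{proof}

\begin{prop}\label{propdecay}
Under (A1), inequality \eqref{wpoincare} implies \eqref{decay}.
\end{prop}

\begin{proof}
Let $F_t=W_t+\beta V_t$ and $\mathcal D_t=\mu(\lambda|\na P_tf|^2)$. Apply \eqref{local} to $P_sf$ and integrate against $\mu$: for $s\leq t$,
\[F_t+\frac\eta2\int_s^t\mathcal D_u\,du\leq F_s .\]
In particular $F$ is non-increasing. By \eqref{wpoincare} and $\lambda\geq\lambda_*$, we have $\lambda_*F_u\leq(1+\beta c)\mathcal D_u$. Therefore $(1+r(t-s))F_t\leq F_s$ with $r=\eta\lambda_*/(2(1+\beta c))$. Subdividing $[0,t]$ gives $F_t\leq(1+rt/n)^{-n}F_0$, and we let $n\to\infty$.
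\end{proof}

\section{Functional inequalities for PDMP}\label{secfunc}

\subsection{Kernels that dominate a contraction}

For a Markov kernel $H$ and a bounded Borel function $g$, let
\[N_Hg=(Hg^2)^{1/2}.\]
On non-negative functions, $N_H$ is monotone, positively homogeneous and subadditive, and it fixes constants. Moreover $|Hg|\leq N_Hg$, $N_HN_{H'}=N_{HH'}$, and
\begin{equation}\label{totalvar}
\Var_{HH'}f=H\Var_{H'}f+\Var_H(H'f).
\end{equation}

In this subsection $P$ is any Markov kernel on $\Omega$ that maps $\A$ into $\A$, and $N=N_P$. We assume that there are $\gamma\in(0,1)$, $\sigma,c_P>0$ and $q\in[1,2)$ such that, for all $f\in\A$,
\begin{align}
|\na Pf|&\leq\gamma N|\na f|+\sigma\left(P|f|^q\right)^{1/q},\label{DF}\\
\Var_Pf&\leq c_P\,P|\na f|^2 .\label{LP}
\end{align}

\begin{thm}\label{abstract}
Under \eqref{DF} and \eqref{LP}, conditions (i) and (ii) of Theorem \ref{chain} are equivalent. Under (i), $C$ and $\tau$ depend only on $\gamma,\sigma,q,c_P,m,\varepsilon$ and the contraction factor of $R$, and every invariant law $\pi_e$ of $P$ satisfies
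\begin{equation}\label{poincaree}
\Var_{\pi_e}f\leq c_e\,\pi_e|\na f|^2,\qquad c_e=\frac{c_PC^2}{1-\tau^2}.
\end{equation}
\end{thm}

If (ii) holds, then (i) holds with $R=P^m$ for $m$ large. From now on we assume (i). Increasing $\gamma$ if necessary, we may suppose that $|\na Rf|\leq\gamma N_R|\na f|$.

Let $a_n$ be the smallest constant such that $|\na P^nf|\leq a_nN^n|\na f|$ for all $f\in\A$. Applying \eqref{DF} at the point $x$ to $f-Pf(x)$ and using \eqref{LP}, we get $a_n\leq(\gamma+\sigma\sqrt{c_P})^n<\infty$. By \eqref{totalvar} and \eqref{LP},
\begin{equation}\label{cn}
\Var_{P^n}f=\sum_{j=0}^{n-1}P^{n-1-j}\Var_P(P^jf)\leq c_nP^n|\na f|^2,\qquad c_n:=c_P\sum_{j=0}^{n-1}a_j^2 .
\end{equation}
Iterating \eqref{DF}, with $q$ increased to $2$, also gives
\begin{equation}\label{DFn}
|\na P^nf|\leq\gamma^nN^n|\na f|+\sigma_1N^nf,\qquad\sigma_1=\frac\sigma{1-\gamma}.
\end{equation}

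We first compare $P^m$ with $R$. Write $\bar P=P^m$, $\bar N=N^m$ and $S=2(1-\gamma)^{-1}\sqrt{c_m/\varepsilon}$. Note that $N_R\leq\varepsilon^{-1/2}\bar N$. In what follows, $e$ denotes a non-negative bounded Borel function, to be thought of as an error term.

\begin{lem}\label{lemcompare}
Let $g\in\A$ satisfy $|\na g|\leq\alpha+e$ for a constant $\alpha\geq0$, and let $(Z_i)$ be a Markov chain with kernel $\bar P$. For $k\geq1$ and $x\in\Omega$,
\[\Delta(x):=\left(\E_x|g(Z_k)-R^kg(x)|^2\right)^{1/2}\leq S\alpha+kS\varepsilon^{-k/2}\bar N^ke(x).\]
\end{lem}

\begin{proof}
For $f\in\A$, the domination $R\leq\varepsilon^{-1}\bar P$ gives $|\bar Pf-Rf|\leq\varepsilon^{-1/2}(\Var_{\bar P}f)^{1/2}$. Hence, by \eqref{cn},
\[\left(\E_y|f(Z_1)-Rf(y)|^2\right)^{1/2}\leq(1+\varepsilon^{-1/2})\left(\Var_{\bar P}f(y)\right)^{1/2}\leq(1-\gamma)S\,\bar N|\na f|(y).\]
Apply this to each term of the telescopic sum
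\[g(Z_k)-R^kg(Z_0)=\sum_{j=0}^{k-1}\left[R^jg(Z_{k-j})-R^{j+1}g(Z_{k-j-1})\right].\]
We obtain $\Delta\leq(1-\gamma)S\sum_{j<k}\bar N^{k-j}|\na R^jg|$. Finally,
\[|\na R^jg|\leq\gamma^jN_R^j(\alpha+e)\leq\gamma^j\alpha+\varepsilon^{-j/2}\bar N^je.\qedhere\]
\end{proof}

It is important that the coefficient of $\alpha$ does not depend on $k$. We now fix $k$ such that $\gamma^k\leq(8+16\sigma_1S)^{-1}$, and we set
\[\theta=\varepsilon^k,\qquad\zeta=1-\frac\theta2,\qquad\alpha_0=\frac\theta{2S},\qquad A=(1+\sigma_1)(3+kS)\theta^{-1/2}.\]
For a constant $t\geq0$, let $\mathcal F(t,e)$ be the set of functions $u=g+w$, with $g,w\in\A$, such that
\[|\na g|\leq\alpha_0t+e,\qquad|w|\leq t+e,\qquad|\na u|\leq4\sigma_1t+e .\]
The next lemma shows that the constant part of these bounds decreases, at the cost of a fixed factor on the error.

\begin{lem}\label{lemcone}
The operator $\bar P^k$ maps $\mathcal F(t,e)$ into $\mathcal F(\zeta t,A\bar N^ke)$.
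\end{lem}

\begin{proof}
Let $u=g+w\in\mathcal F(t,e)$ and $\bar e=\bar N^ke$. We decompose $\bar P^ku=\tilde g+\tilde w$ with
\[\tilde g=R^kg+\theta R^kw,\qquad\tilde w=(\bar P^k-R^k)g+(\bar P^k-\theta R^k)w .\]
Since $|\na w|\leq(\alpha_0+4\sigma_1)t+2e$ and $N_R^ke\leq\theta^{-1/2}\bar e$,
\[|\na\tilde g|\leq\gamma^k(2\alpha_0+4\sigma_1\theta)t+3\theta^{-1/2}\bar e=\gamma^k(2+8\sigma_1S)\alpha_0t+3\theta^{-1/2}\bar e\leq\tfrac12\alpha_0t+A\bar e .\]
Lemma \ref{lemcompare} with $\alpha=\alpha_0t$ gives $\Delta\leq\frac\theta2t+kS\theta^{-1/2}\bar e$. The kernel $\bar P^k-\theta R^k$ is non-negative, has mass $1-\theta$, and is dominated by $\bar P^k$. Thus
\[|\tilde w|\leq\Delta+(1-\theta)t+\bar e\leq\zeta t+A\bar e .\]
Lastly, apply \eqref{DFn} at the point $x$, with $n=mk$, to the function $u-R^kg(x)$. As $\gamma^{mk}\leq\frac18$,
\[|\na\bar P^ku|\leq\tfrac18(4\sigma_1t+\bar e)+\sigma_1(\Delta+t+\bar e)\leq2\sigma_1t+A\bar e .\]
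Since $\zeta\geq\frac12$, the three required bounds hold.
\end{proof}

The factor $A$ is compensated by first letting \eqref{DFn} act for a long time. Fix an integer $n_0>mk$ such that $A\gamma^{n_0-mk}\leq\frac12$, and let $z_n=\zeta^{\lfloor n/n_0\rfloor}$.

\begin{lem}\label{lemsup}
For all $f\in\A$ and $n\geq0$,
\[|\na P^nf|\leq z_n\left(4\sigma_1\|f\|_\infty+N^n|\na f|\right).\]
\end{lem}

\begin{proof}
Let $i=\lfloor n/n_0\rfloor$ and $j=n-imk$, so that $j\geq i(n_0-mk)$. By \eqref{DFn}, taking $g=0$, we have $P^jf\in\mathcal F(\|f\|_\infty,\gamma^jN^j|\na f|)$. After $i$ applications of Lemma \ref{lemcone},
\[P^nf\in\mathcal F\left(\zeta^i\|f\|_\infty,\ A^i\gamma^jN^n|\na f|\right),\]
and $A^i\gamma^j\leq2^{-i}\leq\zeta^i$.
\end{proof}

It remains to remove $\|f\|_\infty$. This is where $q<2$ is used. Let
\[Ou(x)=\inf_{s\in\mathbb Q}\left(P|u-s|^q(x)\right)^{1/q}.\]

\begin{lem}\label{lemtrunc}
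With $C_0=1+(1+8\sigma_1)\sqrt{c_P}$, for all $f\in\A$ and $j\geq0$,
\[O(P^jf)\leq C_0\,z_j^{1-q/2}\left(1+\sqrt{c_{j+1}}\right)N^{j+1}|\na f| .\]
\end{lem}

\begin{proof}
Fix $x$ and let $\nu=P^{j+1}(x,\cdot)$ and $G=N^{j+1}|\na f|(x)$. Neither side changes if a constant is added to $f$, so we may assume $\nu f=0$. Then $v:=(\nu f^2)^{1/2}\leq\sqrt{c_{j+1}}\,G$ by \eqref{cn}.

For $h>0$, choose $\chi\in\C^1(\R)$ with $0\leq\chi'\leq1$, $|\chi|\leq2h$ and $\chi(s)=s$ on $[-h,h]$. Put $f_1=\chi(f)$ and $f_2=f-f_1$. Then $|\na f_1|\leq|\na f|$ and $|f_2|^q\leq h^{q-2}f^2$. By \eqref{LP}, Jensen's inequality and Lemma \ref{lemsup},
\begin{align*}
O(P^jf)(x)&\leq\sqrt{c_P}\,N|\na P^jf_1|(x)+(\nu|f_2|^q)^{1/q}\\
&\leq\sqrt{c_P}\,z_j(8\sigma_1h+G)+h^{1-2/q}v^{2/q}.
\end{align*}
Take $h=vz_j^{-q/2}$, or let $h\to0$ if $v=0$. Both $z_jh$ and the last term are then equal to $vz_j^{1-q/2}$.
\end{proof}

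\begin{proof}[Proof of Theorem \ref{abstract}]
Applied to $u-s$, inequality \eqref{DF} gives $|\na Pu|\leq\gamma N|\na u|+\sigma Ou$. By iteration,
\[|\na P^nf|\leq\gamma^nN^n|\na f|+\sigma\sum_{j=0}^{n-1}\gamma^{n-1-j}N^{n-1-j}O(P^jf).\]
Fix $\tau<1$ strictly larger than $\gamma$ and $\zeta^{(1-q/2)/n_0}$. Since $(c_n)$ is non-decreasing, Lemma \ref{lemtrunc} shows that
\[a_n\leq\gamma^n+\sigma C_0(1+\sqrt{c_n})\sum_{j=0}^{n-1}\gamma^{n-1-j}z_j^{1-q/2}\leq C_1\tau^n\sqrt{1+c_n},\]
with $C_1$ independent of $n$. By the definition of $c_n$,
\[1+c_{n+1}=1+c_n+c_Pa_n^2\leq(1+c_n)\left(1+c_PC_1^2\tau^{2n}\right).\]
Hence $1+c_n\leq\exp\left(c_PC_1^2/(1-\tau^2)\right)$ for all $n$. Returning to the bound on $a_n$, we obtain (ii), and then $c_n\leq c_e$.

Let $\pi_e$ be invariant for $P$. By \eqref{totalvar} and \eqref{cn},
\[\Var_{\pi_e}f\leq c_e\,\pi_e|\na f|^2+\Var_{\pi_e}(P^nf).\]
By (ii), $\|\na P^nf\|_\infty\to0$. As $\Omega$ is connected, $P^nf(x)-P^nf(y)\to0$ for all $x,y$, so the last variance tends to $0$ by dominated convergence.
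\end{proof}

\subsection{The embedded chain}

We return to the PDMP, under (A1) and (A2), and check the hypotheses of Theorem \ref{abstract} for $P=KQ$. Starting from $x$, the first jump time $T$ has density $p_x(t)=\lambda(\varphi_t)e^{-\Lambda_t}$, and $\Lambda_T$ is a standard exponential variable. For $z\geq0$, let $Y(x,z)=\varphi_t(x)$, where $t$ solves $\Lambda_t=z$. Then
\[Kg(x)=\int_0^\infty g(\varphi_t)p_x(t)\,dt=\int_0^\infty g(Y(x,z))e^{-z}dz .\]
Since $M\geq0$, (A1) gives $2\rho\leq(1-\eta)\lambda$. Therefore
\begin{equation}\label{flow}
|D_t|\leq G_t:=e^{\int_0^t\rho(\varphi_s)ds}\leq e^{(1-\eta)\Lambda_t/2},\qquad|\na_x\Lambda_t|\leq\kappa\Lambda_te^{(1-\eta)\Lambda_t/2}.
\end{equation}
Moreover $\lambda-2\rho\geq\lambda(M+\eta)$. With $\gamma^2=\bM/(\bM+\eta)$, this implies $\lambda M\leq\gamma^2(\lambda-2\rho)$, and so
\begin{equation}\label{tangent}
\E\left[G_T^2M(\varphi_T)\right]\leq\gamma^2\int_0^\infty(\lambda-2\rho)(\varphi_t)\,e^{-\int_0^t(\lambda-2\rho)(\varphi_s)ds}dt\leq\gamma^2 .
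\end{equation}

\begin{lem}\label{lemK}
The kernels $K$ and $P$ map $\A$ into $\A$. Let
\[p=2+2\eta,\qquad q=\frac p{p-1}<2,\qquad\sigma=\kappa\left(\int_0^\infty(1+z)^pe^{-\eta^2z}dz\right)^{1/p}.\]
Then $P$ satisfies \eqref{DF} and \eqref{LP} with $c_P=c_Q+4B^2\bM$, and for $g\in\A$,
\begin{equation}\label{Kbounds}
\Var_Kg\leq4B^2K|\na g|^2,\qquad|\na Kg|\leq\left(\eta^{-1/2}+2B\sigma\right)N_K|\na g| .
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_t=\na_x\log p_x(t)$. By \eqref{flow}, $|\xi_t|\leq\kappa(1+\Lambda_t)e^{(1-\eta)\Lambda_t/2}$. As $p(1-\eta)/2=1-\eta^2$, we get $(\E|\xi_T|^p)^{1/p}\leq\sigma$. For $g\in\A$, differentiation under the integral gives
\begin{equation}\label{gradK}
\na Kg(x)=\E\left[D_T^*\na g(\varphi_T)\right]+\E\left[g(\varphi_T)\xi_T\right].
\end{equation}
This is justified because, uniformly in $x$, the times $t>t_0$ contribute at most a constant times $\int_{\lambda_*t_0}^\infty(1+z)e^{-z/2}dz$. In particular $Kg\in\A$.

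Take $g=Qf$ in \eqref{gradK}. By the Cauchy--Schwarz inequality and \eqref{tangent}, the first term is bounded by $\gamma N|\na f|$. By the inequalities of H\"older and Jensen, the second one is bounded by $\sigma(P|f|^q)^{1/q}$. This is \eqref{DF}.

The standard exponential law satisfies a Poincar\'e inequality with constant $4$ \cite{BL}, and $|\partial_zY|=|b(Y)|/\lambda(Y)\leq B$. This proves the first part of \eqref{Kbounds}. Then \eqref{LP} follows from \eqref{totalvar}, (A2) and $M\leq\bM$. Finally, $\E G_T^2\leq1/\eta$ by \eqref{flow}, so \eqref{gradK} applied to $g-Kg(x)$ gives
\[|\na Kg|\leq\eta^{-1/2}N_K|\na g|+\sigma(\Var_Kg)^{1/2},\]
whence the second part of \eqref{Kbounds}.
\end{proof}

\begin{lem}\label{lemR}
Assumption (A3) implies condition (i) with $m=1$.
\end{lem}

\begin{proof}
In case (a), we force the jump to happen early. By the implicit function theorem, the differential of $x\mapsto Y(x,z)$ is $D_t-b(Y)(\na_x\Lambda_t)^*/\lambda(Y)$, taken at the time $t$ for which $\Lambda_t=z$. By \eqref{flow}, its norm is at most $(1+B\kappa z)e^{z/2}$. Since $\bM<1$, we can choose $z_0>0$ such that $\bM(1+B\kappa z_0)^2e^{z_0}<1$. With $\varepsilon=1-e^{-z_0}$, the kernel
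\[Rf(x)=\frac1\varepsilon\int_0^{z_0}Qf(Y(x,z))e^{-z}dz\]
is then contracting, and $P\geq\varepsilon R$.

In case (b), we use the constant rate $\ell$. For $t_0>0$, let
\[Rf(x)=\frac1{1-e^{-\ell t_0}}\int_0^{t_0}Qf(\varphi_t(x))\,\ell e^{-\ell t}dt .\]
The computation \eqref{tangent}, with $(\ell,\eta')$ in place of $(\lambda,\eta)$, and the Cauchy--Schwarz inequality give
\[|\na Rf|^2\leq\frac{1}{1-e^{-\ell t_0}}\cdot\frac{\bM}{\bM+\eta'}\,R|\na f|^2 .\]
So $R$ is contracting for $t_0$ large. As $p_x(t)\geq\lambda_*e^{-\lambda^*t_0}$ on $[0,t_0]$, we have $P\geq\varepsilon R$ with $\varepsilon=\ell^{-1}\lambda_*e^{-\lambda^*t_0}(1-e^{-\ell t_0})$.
\end{proof}

\subsection{Back to continuous time}

We work with the law $\pi=\lambda\mu/\mu(\lambda)$ of the process just before a jump. This avoids any perturbation argument.

\begin{proof}[Proof of Theorems \ref{main} and \ref{chain}]
The equivalence of (i) and (ii) follows from Lemma \ref{lemK} and Theorem \ref{abstract}, and (A3) implies (i) by Lemma \ref{lemR}. Assume (i).

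For $g\in\A$, differentiating $Kg$ along the flow gives $b^*\na Kg=\lambda(Kg-g)$. Hence $LKg=\lambda(QKg-g)$, which is bounded by $2\|g\|_\infty\lambda\in L^1(\mu)$. Dynkin's formula for the stationary process yields $\mu(LKg)=0$, that is $\pi QK=\pi$. Thus $\pi_e=\pi Q$ is invariant for $P$, and $\pi=\pi_eK$. By \eqref{totalvar}, \eqref{poincaree} and \eqref{Kbounds},
\[\Var_\pi f=\pi_e\Var_Kf+\Var_{\pi_e}(Kf)\leq c\,\pi|\na f|^2,\qquad c=4B^2+c_e\left(\eta^{-1/2}+2B\sigma\right)^2 .\]
Since $\lambda\geq\lambda_*$,
\[\Var_\mu f\leq\mu(f-\pi f)^2\leq\frac{\mu(\lambda)}{\lambda_*}\Var_\pi f\leq\frac c{\lambda_*}\,\mu\left(\lambda|\na f|^2\right).\]
This is \eqref{wpoincare}, and \eqref{decay} follows from Proposition \ref{propdecay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cordet}]
Let $\lambda_*=\inf\lambda$ and $\lambda^*=\sup\lambda$. Condition \eqref{balance} gives $2\rho+\lambda(M-1)\leq-(\eta_0/\lambda^*)\lambda$. Taking $u=\na\lambda$, it also gives $|\na\lambda|^2\leq\beta\lambda(2|J_b|+\lambda)$. So (A1) holds with $\bM=M$, and (A2) holds with $c_Q=0$. If $M<1$ we are in case (a) of (A3). If $M\geq1$, then $2\rho+\lambda_*(M-1)\leq-\eta_0$, which is case (b) with $\ell=\lambda_*$.
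\end{proof}

\section{Examples}\label{secex}

\subsection{The TCP with a general rate, in any dimension}\label{secTCP}

On $\Omega=\R^d$, consider
\[Lf(x)=v^*\na f(x)+\lambda(x)\big(f(\psi(x))-f(x)\big),\]
where $v\in\R^d$, $\psi$ is $\C^1$ with $|J_\psi|\leq\delta$ for some $\delta\in(0,1)$, $\lambda\geq\lambda_*>0$ and $|\na\log\lambda|\leq\kappa$. Assumptions (A1), (A2) and (A3)(a) hold with $M=\delta^2$, $\eta=1-\delta^2$, $c_Q=0$ and any $B\geq|v|/\lambda_*$.

Let us check the standing assumptions. If $x_0$ is the fixed point of $\psi$, then $|X_t-x_0|\leq|X_0-x_0|+|v|t$, so there is no explosion. The chain $P$ is Feller and $\int|y-x_0|\,P(x,dy)\leq\delta(|x-x_0|+B)$, so it has an invariant law $\pi_e$. By \cite[Theorem 34.31]{Davis}, since $\pi_eK(1/\lambda)<\infty$, the probability measure $\mu$ proportional to $f\mapsto\pi_eK(f/\lambda)$ is invariant for the process. Clearly $\mu(\lambda)<\infty$.

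Therefore \eqref{decay} holds, with a rate that depends only on $\delta$, $\kappa$, $\lambda_*$ and $|v|$. The case $d=1$, $v=1$, $\psi(x)=\delta x$ with $\lambda$ non-decreasing is the one treated in \cite{Mon}.

Monotonicity matters for the one-step method. With the same $v$ and $\psi$ in dimension one, $(Kg)'=\lambda K(g'/\lambda)$. So the best constant in $|(Pf)'|^2\leq a_1^2P|f'|^2$ is $a_1^2=\delta^2\sup\lambda^2K(\lambda^{-2})$. Take $\lambda(x)=se^{h\sin x}$ with $s,h>0$. As $s\to0$, the law $K(x,\cdot)$ modulo $2\pi$ converges to the density proportional to $e^{h\sin y}$, so that $a_1\to\delta e^h$. This can be arbitrarily large, and yet $a_n$ decays exponentially by Theorem \ref{chain}.

\subsection{Disconnected jumps}\label{secCantor}

We turn to Proposition \ref{counter}. In both examples we use the following observation. If $f\in\A$ and $Lf$ is bounded, then $\|P_tf-f\|_{L^2(\mu)}\leq t\|Lf\|_{L^2(\mu)}$. Since also $V_t\leq V_0$, to prove \eqref{nodecay} it suffices to find $f_n\in\A$ such that
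\begin{equation}\label{slow}
\frac{\mu|\na f_n|^2+\mu(Lf_n)^2}{\Var_\mu f_n}\longrightarrow0 .
\end{equation}

Take $\Omega=(-1,2)$, $b=0$, $\lambda=1$ and
\[Qf(x)=\frac12f\left(\frac x3\right)+\frac12f\left(\frac{x+2}3\right).\]
Then (A1) and (A3)(a) hold with $M=1/9$, and $|b|\leq\lambda$. The unique invariant law $\mu$ is the uniform measure on the middle-thirds Cantor set. Let $\xi_j\in\A$ be locally constant near that set, and equal on it to $-1$ or $1$ according to whether the $j$-th ternary digit is $0$ or $2$. These functions are centered and orthonormal in $L^2(\mu)$. On the Cantor set, $Q\xi_1=0$ and $Q\xi_j=\xi_{j-1}$ for $j\geq2$. Hence $f_n=\xi_1+\dots+\xi_n$ has variance $n$, while $f_n'=0$ and $Lf_n=-\xi_n$ on the support of $\mu$. So \eqref{slow} holds.

\subsection{A balanced process with heavy tails}

In the second example, the flow contracts in some places and the jumps contract in others, and the rate favours the right mechanism at each point. This says nothing about the behaviour at large scale, which we can tune to be nearly critical.

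Take $\Omega=\R$ and a large parameter $\omega$. Let $Qf=f\circ\psi$, where
\[\psi(x)=x+\omega+\tfrac12\sin x,\qquad M=(\psi')^2,\]
and set
\[U(x)=x-\tfrac12\sin x,\qquad\Delta=U\circ\psi-U,\qquad r(x)=\frac x{(1+x^2)^{3/4}}.\]
The periodic function $U'(M-1)=(1-\frac12\cos x)(\cos x+\frac14\cos^2x)$ has mean $-\frac18$. So there is a periodic function $b_0$ with $2b_0'+U'(M-1)=-\frac18$. We define
\[b=b_0-\omega,\qquad\lambda=-\frac{bU'+r}\Delta,\qquad\text{so that}\qquad LU=-r .\]
As $\omega\to\infty$, $\Delta=\omega+O(1)$ and $\lambda\to U'$ uniformly. We fix $\omega$ so large that
\[b\leq-1,\qquad\Delta\geq1,\qquad1\leq\psi(x)-x\leq2\omega,\qquad\tfrac14\leq\lambda\leq2,\qquad2b'+\lambda(M-1)\leq-\tfrac1{16}.\]
Since $b$ and $\lambda'$ are bounded, (A1) and (A2) hold.

\emph{The invariant law.} For every integer $k\geq1$,
\[L(U^{2k})=-2kU^{2k-1}r+O(1+|x|^{2k-2}),\]
and the first term is equivalent to $-2k|x|^{2k-3/2}$ at infinity. The process is Feller by Lemma \ref{lemlocal}, so the Krylov--Bogoliubov argument gives an invariant law $\mu$ with finite moments of all orders. From any point, with positive probability, the process jumps beyond a given interval and then sweeps it. It is therefore Lebesgue-irreducible. So $\mu$ is unique, and $\mathcal T(x):=\mu([x,\infty))$ is positive for all $x$.

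\emph{There is no exponential moment.} Suppose that $\mu(e^{sU})<\infty$ for some $s>0$. Choose $y_0$ such that $r<s/8$ on $\{U\geq y_0\}$. Let $\Phi(y)=e^{s(y-y_0)}-1-s(y-y_0)$ for $y\geq y_0$, and $\Phi(y)=0$ otherwise. Then
\[L(\Phi\circ U)=-r\,\Phi'(U)+\lambda\left[\Phi(U+\Delta)-\Phi(U)-\Delta\,\Phi'(U)\right].\]
This is non-negative on $\{U\leq y_0\}$. On $\{U>y_0\}$ the bracket is at least $\frac12\Phi''(U)\geq\frac s2\Phi'(U)$, so $L(\Phi\circ U)\geq(\frac s8-r)\Phi'(U)>0$. Both $\Phi\circ U$ and $L(\Phi\circ U)$ are bounded by a multiple of $e^{sU}$, so Dynkin's formula gives $\mu(L(\Phi\circ U))=0$. This contradicts $\mu(U>y_0)>0$.

\emph{Slow functions.} Let $n>4\omega$. If we had $\mathcal T(x+n)<\mathcal T(x)/2$ for all large $x$, then $\mu(e^{sU})$ would be finite for some $s>0$. So there is $x_n$ with $\mathcal T(x_n)\leq\frac14$ and $\mathcal T(x_n+n)\geq\mathcal T(x_n)/2$. Choose $f_n\in\A$ equal to $0$ on $(-\infty,x_n+2\omega]$ and to $1$ on $[x_n+n,\infty)$, with $0\leq f_n'\leq2/n$. The functions $f_n'$ and $Lf_n$ are $O(1/n)$ and vanish on $(-\infty,x_n)$. On the other hand,
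\[\Var_\mu f_n\geq\tfrac12\mathcal T(x_n)-\mathcal T(x_n)^2\geq\tfrac14\mathcal T(x_n).\]
Thus \eqref{slow} holds. Together with Section \ref{secCantor}, this proves Proposition \ref{counter}. \qed

\begin{thebibliography}{99}

\bibitem{ADNR} C.~Andrieu, A.~Durmus, N.~N\"usken and J.~Roussel. Hypocoercivity of piecewise deterministic Markov process-Monte Carlo. \emph{Ann. Appl. Probab.} 31 (2021), 2478--2517.

\bibitem{BLMZ} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A.~Zitt. Quantitative ergodicity for some switched dynamical systems. \emph{Electron. Commun. Probab.} 17 (2012).

\bibitem{BL} S.~Bobkov and M.~Ledoux. Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution. \emph{Probab. Theory Related Fields} 107 (1997), 383--400.

\bibitem{CMP} D.~Chafa\"i, F.~Malrieu and K.~Paroux. On the long time behavior of the TCP window size process. \emph{Stochastic Process. Appl.} 120 (2010), 1518--1534.

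\bibitem{CK} D.~Czapla and J.~Kubieniec. Exponential ergodicity of some Markov dynamical system with application to a Poisson driven stochastic differential equation. arXiv:1801.06684.

\bibitem{Davis} M.~H.~A.~Davis. \emph{Markov Models and Optimization}. Chapman \& Hall, 1993.

\bibitem{HM} M.~Hairer and J.~C.~Mattingly. Spectral gaps in Wasserstein distances and the 2D stochastic Navier--Stokes equations. \emph{Ann. Probab.} 36 (2008), 2050--2091.

\bibitem{HP} P.~Hodara and I.~Papageorgiou. Poincar\'e type inequalities for compact degenerate pure jump Markov processes. arXiv:1803.10745.

\bibitem{Kuwada} K.~Kuwada. Duality on gradient estimates and Wasserstein controls. \emph{J. Funct. Anal.} 258 (2010), 3758--3774.

\bibitem{LMM} L.~Liu, M.~B.~Majka and P.~Monmarch\'e. $L^2$-Wasserstein contraction for Euler schemes of elliptic diffusions and interacting particle systems. arXiv:2310.15897.

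\bibitem{Lu} Y.~Lu. Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity. arXiv:2612.47142.

\bibitem{MT} F.~Malrieu and D.~Talay. Concentration inequalities for Euler schemes. In \emph{Monte Carlo and Quasi-Monte Carlo Methods 2004}, Springer, 2006, 355--371.

\bibitem{Mon} P.~Monmarch\'e. On $\mathcal H^1$ and entropic convergence for contractive PDMP. \emph{Electron. J. Probab.} 20 (2015). Numbering as in arXiv:1404.4220.

\bibitem{MonW2} P.~Monmarch\'e. Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity. arXiv:2201.07523.

\bibitem{MW} P.~Monmarch\'e and L.~Wang. On the entropic convergence for piecewise deterministic samplers: speedup and obstruction. arXiv:2606.26086.

\end{thebibliography}

\end{document}
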